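# Collinear Factorization to All Orders in Epstein–Glaser Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove collinear factorization for the final states of massless $\varphi^4$ theory on four-dimensional Minkowski space, in all orders of causal perturbation theory and with a bound on the remainder. Let the interaction be switched off at distance $L$. Up to a negative power of $L$, the distribution of the particles produced by a local source is a finite hard cross section followed by an independent, universal fragmentation of each particle. Consequently every Hölder continuous infrared and collinear safe observable has an adiabatic limit. Without collinear safety, expectation values are asymptotic to polynomials in $\log L$ which obey an evolution equation of DGLAP type. The proof is carried out in position space.

## Introduction

In 1962 Kinoshita argued that the mass singularities of perturbation theory cancel in sufficiently inclusive probabilities [Ki62], and Lee and Nauenberg traced the cancellation to unitarity [LN64]. Two principles of collider physics grew out of this work. The first, due to Sterman and Weinberg, says that an observable is finite in all orders if it is insensitive to soft emission and collinear splitting [SW77, St78]. The second is *collinear factorization*: when an observable does resolve collinear splitting, its divergences are carried by fragmentation functions which do not depend on the production process [Mu78, EGMPR79]. Their scale dependence is governed by the DGLAP equation [AP77] and its many-particle form [KUV79].

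The standard derivations classify the pinch surfaces of Feynman integrals and count powers near them; see [Co11, SY26]. There are position space versions [ES15], and representations in which the cancellations are local [CHPR21, SV24]. These arguments identify the mechanism. To my knowledge, however, they have not been turned into an all-order bound on the remainder in the factorization formula, even for a scalar theory. Minkowskian integrands are distributions, so the convergence theorems of Euclidean power counting do not apply.

Causal perturbation theory gives the question a precise form. The coupling is a test function $g$, all amplitudes exist [EG73], and the forest formula of Keller makes their renormalization explicit [Ke10, DFKR14]. The infrared problem is the adiabatic limit $g\to1$, which Keller's thesis leaves aside. This limit exists for the scattering matrix of massive theories [EG76] and for the Green's functions of massless ones [BS75, Du18]. For scattering with massless fields there are results in low orders, see [DKS93, Du21].

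The aim of this paper is to prove both principles for massless $\varphi^4$ theory. Let $\mu_{g_L}(w)$ be the expectation value of a function $w$ of the outgoing momenta, in the state produced by a local source with coupling $g_L(x)=g(x/L)$. Theorem V.6 states that, in every order and for every Hölder continuous $w$ which ignores particles of zero momentum,

$$\mu_{g_L}(w)=\sigma(\mathbf D_Lw)+O(L^{-\delta}),\qquad\delta>0 .$$

The hard cross section $\sigma$ depends on neither $g$ nor $L$. The operator $\mathbf D_L$ does not depend on the source, and it splits each particle independently into collinear fragments. The Sterman–Weinberg principle and the evolution equation follow as Corollaries V.7 and V.8. Hölder continuity was proposed as the criterion for perturbative calculability in [KMT20].

Chapter I divides spacetime into cells, each of which becomes a unit ball after a boost and a dilation. Chapter II fixes the setting. In Chapter III causality is used to bound every amplitude by a positive sum over hyperbolic space, and Euler's theorem on closed walks shows that the sum diverges at most logarithmically. Chapter IV isolates the diagrams that survive at large distances, and Chapter V resums them. The geometry of the cells comes from the theory of wave equations [Kl85, HV23], and hyperbolic space was used for jets in [CSSS12]. The final resummation imitates the retarded products of Epstein and Glaser.

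All statements concern formal power series, and the infrared regulator is always the adiabatic cutoff. Gauge theories and incoming particles are not treated.

## Chapter I. Mathematical Preliminaries: Boosted Cells

We write $x=(t,\mathbf x)$, $r=|\mathbf x|$, $u=t-r$ and $e_0=(1,\mathbf 0)$. The Minkowski product $xy$ has signature $(+,-,-,-)$, while $|x|$ is the Euclidean norm and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Everything takes place in a ball $|x|\le e^R$ with $R\ge2$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants. **The notation $a\lesssim b$ means $a\le CR^Nb$**, so it allows powers of logarithms.

### 1. Frames and Cells

**Definition I.1** (Frame). To a point $x$ we attach

$$U=1+|u|,\qquad V=1+|t|+r,\qquad \ell=\sqrt{UV},\qquad e^\rho=\sqrt{V/U},\qquad \mathbf n=\mathbf x/r,$$

with $\mathbf n$ arbitrary if $r=0$. The *frame* $A$ is $\ell$ times the boost of rapidity $\rho$ in direction $\mathbf n$. Thus $A(1,\mathbf n)=V(1,\mathbf n)$ and $A(1,-\mathbf n)=U(1,-\mathbf n)$. We put $\eta=Ae_0$.

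The vector $A^{-1}x$ is bounded. We have $U=V$ for $t\le0$, and $V-U=2\min(t,r)$ for $t\geq0$. For a null vector $\hat k=(1,\mathbf m)$,

$$\hat k\eta=U+\tfrac14(V-U)|\mathbf m-\mathbf n|^2\ \ge\ \max\{U,\ c\,\ell\,(e^{-\rho}+|\mathbf m-\mathbf n|)\}.\tag{I.1}$$

The vector $\eta/\ell$ lies on the unit hyperboloid $\mathbb H^3$. For two points $x,x'$ let $d$ be the hyperbolic distance between $\eta/\ell$ and $\eta'/\ell'$, and put

$$\kappa=\frac{\ell\ell'}{(\eta+\eta')^2},\qquad \theta=e^{-\rho}+e^{-\rho'}+|\mathbf n-\mathbf n'|,\qquad \varpi=\max_{\hat k}\frac1{\hat k(\eta+\eta')} .$$

From $\cosh d=\cosh(\rho-\rho')+\frac12\sinh\rho\sinh\rho'\,|\mathbf n-\mathbf n'|^2$ and (I.1) we obtain

$$e^d\asymp e^{\rho+\rho'}\theta^2,\qquad \kappa\le\min\{e^{-d},\ell/\ell'\},\qquad \varpi\le\frac1U,\qquad \varpi\,\theta\le C\Big(\frac1\ell+\frac1{\ell'}\Big).\tag{I.2}$$

Two points are *comparable* if $U\asymp U'$, $V\asymp V'$ and $|\mathbf n-\mathbf n'|\le Ce^{-\rho}$. Then $d$ and the matrices $(A^{-1}A')^{\pm1}$ are bounded.

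**Lemma I.2** (Cells). *There are $\varepsilon_0>0$, cells $Q_c=x_c+A_c\{|y|\le\varepsilon_0\}$ with bounded overlap, and a subordinate partition of unity $\chi_c$ such that the functions $\chi_c(x_c+A_c\,\cdot\,)$ are bounded in $C^\infty$. The points of $Q_c$ are comparable and satisfy $|u-u_c|\le U_c/4$ and $|V-V_c|\le V_c/4$.*

*Proof.* Move $x$ by $aV(1,\mathbf n)+bU(1,-\mathbf n)+\ell(0,\mathbf y)$, where $\mathbf y\perp\mathbf n$ and $a,b,\mathbf y=O(\varepsilon_0)$. Both $V$ and $u$ change by $O(\varepsilon_0V)$, which suffices if $U\ge V/10$. Otherwise $t\asymp r\asymp V$, and the new radius is $r+aV-bU+O(\varepsilon_0^2U)$. Hence $u$ changes by $O(\varepsilon_0U)$ and $\mathbf n$ by $O(e^{-\rho})$. The norms $y\mapsto|A_x^{-1}y|/\varepsilon_0$ therefore form a slowly varying metric. Every such metric has a partition of unity with the stated properties [Hö03, Lem. 1.4.9, Thm. 1.4.10]. ∎

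**Lemma I.3** (Causal Ordering). *Any family of $n$ cells can be divided into an ordered sequence of blocks such that, with constants depending only on $n$:*

*(a) cells in one block are comparable;*

*(b) no point of a later block lies in the causal past of a point of an earlier block;*

*(c) if $c$ belongs to an earlier block than $c'$, then $u\ge-CU_c$ on $Q_{c'}$.*

*Proof.* The function $\operatorname{sgn}(u)\log U$ does not decrease along future directed causal curves, and on each cell it stays within $1$ of its central value. Sort the cells by this function and cut at gaps larger than $3$. This gives (b) between the groups, gives (c), and makes $U$ constant up to a factor in each group.

Sort each group by $V$ and cut wherever $V$ jumps by a large factor $K$. Above such a jump $U'\ll V'$, so $t'\ge V'/4$ exceeds all times below it. Thus (b) is preserved.

In each resulting group join two cells if $|\mathbf n-\mathbf n'|\le K'e^{-\rho}$, and take the connected components as blocks, in any order. If $K'$ is large and there are several components, then $r\asymp V$ throughout the group. In

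$$(x-x')^2=(u-u')(t+r-t'-r')-rr'|\mathbf n-\mathbf n'|^2$$

the first term is $O(UV)$. Between different components the second is at least $cK'^2UV$, so they are spacelike separated. ∎

### 2. Summation over Cells

All sums run over the cells which meet $|x|\le e^R$. We fix a cell $o$ containing the origin, so that $d(o,c)=\rho_c+O(1)$.

**Lemma I.4.** *For all cells $a,b$,*

$$\sum_ce^{-2\rho_c}\lesssim1,\qquad\sum_ce^{-d(a,c)-d(c,b)}\lesssim e^{-d(a,b)},\qquad\sum_ce^{-2d(a,c)}\theta(a,c)\lesssim e^{-\rho_a}.$$

*Proof.* Consider the cells with $\ell$ in a dyadic interval and $\eta/\ell$ in a unit ball of $\mathbb H^3$. Their frames differ by bounded matrices, so they lie in one set $A\{|y|\le C\}$. By comparing volumes, their number is bounded. Up to a factor $CR$, each sum is therefore at most an integral over the ball $\rho\le R+C$ of $\mathbb H^3$. The first bound follows.

For the second, use the position $s$ along the geodesic through $a$ and $b$ and the distance $q$ from it. The volume element is $2\pi\sinh q\cosh q\,dq\,ds$, and $\cosh d(a,\cdot)=\cosh q\cosh s$. With $d=d(a,b)$ the integral is at most

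$$2\pi\int_0^{CR}\tanh q\,dq\int_{\mathbb R}\frac{ds}{\cosh s\,\cosh(s-d)}\le CR\,\frac d{\sinh d}.$$

By (I.2) the third integrand is of size $e^{-2\rho_a-2\rho}\theta^{-3}$, and $\int_{S^2}\theta^{-3}d\mathbf n\le Ce^{\rho_a}$. ∎

**Lemma I.5** (Even Graphs). *Consider a connected multigraph in which all valences are even. Take a nonempty family of edge-disjoint walks from $a_i$ to $b_i$, possibly of length zero, such that every vertex is an end point an even number of times. Assign fixed cells to the end points. Then, summing over the cells of all other vertices,*

$$\sum\ \prod_{\text{edges }e}e^{-d_e}\ \lesssim\ \prod_ie^{-d(a_i,b_i)} .$$

*In particular the sum is $\lesssim1$ if a single vertex is fixed.*

*Proof.* The unused edges form a graph with even valences. Each of its components has an Euler tour and, by connectedness, meets one of the walks. Insert the tours into the walks, which then visit every vertex. By the triangle inequality we may skip interior visits until each free vertex is visited exactly once and the fixed vertices occur only as end points. Now sum over the free vertices one at a time, using the second bound of Lemma I.4. ∎

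## Chapter II. The Setting of Causal Perturbation Theory

### 1. The Time-Ordered Product

Let $\varphi$ be the free massless scalar field, with vacuum $\Omega$. On-shell momenta $k=(\omega,\mathbf k)=\omega\hat k$ are identified with $\mathbf k\in\mathbb R^3$. We put $dk=d^3\mathbf k/(2\omega(2\pi)^3)$ and

$$u_f(x)=\int dk\,e^{-ikx}f(k),\qquad \Delta_+(x)=\int dk\,e^{-ikx}.$$

By Wick's theorem, time-ordered products of Wick powers are given by distributions $t_\Gamma$, one for each multigraph $\Gamma$ without tadpoles. We use the following standard properties.

* **[T1]** $t_\Gamma=1$ for a single vertex. The $t_\Gamma$ are compatible with relabelling and multiplicative over connected components.
* **[T2] Causality.** Let the vertex set be $X\sqcup Y$. Where no point of $X$ lies in the causal past of a point of $Y$, we have $t_\Gamma=t_{\Gamma|X}\,t_{\Gamma|Y}\prod\Delta_+(x-y)$. The product runs over the lines joining $x\in X$ to $y\in Y$.
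* **[T3] Covariance.** $t_\Gamma$ is Poincaré invariant.
* **[T4] Scaling.** $\lambda^{2|E(\Gamma)|}t_\Gamma(\lambda\,\cdot\,)$ is a polynomial in $\log\lambda$.
* **[T5] Unitarity.** $S(g)=T\,e^{-i\varphi^4(g)}$ is unitary for real $g$.

Such distributions result from running the induction of [EG73] graph by graph, with the invariant, almost homogeneous extensions of [HW02, DF04] and the usual symmetrization for unitarity. See [Ke10, DFKR14, NST14] for explicit graphwise constructions. Our results hold for every choice satisfying [T1]–[T5].

### 2. Final States and Observables

Fix a source $O=\varphi^p(f_O)$ with $f_O\in\mathscr D(\mathbb R^4)$. The outgoing state is $\Psi(g)=T\big(O\,e^{-i\varphi^4(g)}\big)\Omega$. In each order it contains boundedly many particles.

**Definition II.1** (Observable). An *observable* is a sequence $w=(w_m)$ of symmetric functions on $(\mathbb R^3)^m$ with

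$$w_{m+1}(k_1,\dots,k_m,0)=w_m(k_1,\dots,k_m)$$

and $\|w\|_\alpha<\infty$ for some $\alpha\in(0,1]$. Here $\|w\|_\alpha$ is the least $C$ such that

$$|w_m(k)|\le C\langle k\rangle^{1/\alpha},\qquad |w_m(k)-w_m(k')|\le C\langle k\rangle^{1/\alpha}|k-k'|^\alpha\quad(|k-k'|\le1)$$

for all $m$ occurring in the order considered. The observable is *collinear safe* if it is unchanged when an argument $k$ is replaced by the pair $zk,(1-z)k$ with $0\le z\le1$.

Observables act on Fock space by multiplication, and we study

$$\mu_g(w)=\langle\Psi(g),w\,\Psi(g)\rangle .$$

For a finite family $J=(g_j)$ of real test functions, $W_J$ denotes the coefficient of $\prod_j\epsilon_j$ in $\mu_{\sum\epsilon_jg_j}$.

**Example II.2.** Energy correlators $\prod_i\sum_a\omega_ah_i(\hat k_a)$ with Hölder weights $h_i$ are collinear safe, and so is the unnormalized thrust $\max_{|\mathbf n|=1}\sum_a|\mathbf k_a\cdot\mathbf n|$. The observable $\sum_{a<b<c}\omega_a\omega_b\omega_c$ is not. For $p=1$ the first-order three-particle wave function tends to a multiple of $\hat f_O(P)/P^2$, where $P=\sum k_a$. Since three-particle phase space is proportional to $P^2$, Fatou's lemma shows that this last observable diverges in second order, unless $\hat f_O$ vanishes on the cone.

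**Definition II.3** (Switching Functions). A *switching function* is a real test function supported in $|x|\le e^R$ with $|\partial^\beta g|\le C_\beta\langle x\rangle^{-|\beta|}$. It is *$L$-late*, where $1\le L\le e^R$, if it vanishes for $|x|<L$. A quantity is *negligible*, written $\approx0$, if it is $\lesssim L^{-\delta}$ for some $\delta>0$.

Constants and exponents may depend on the order, the source, $\alpha$ and the $C_\beta$, but never on $R$ or $L$.

### 3. Cut Diagrams

$W_J$ is a finite sum of *cut diagrams*. A cut diagram consists of a ket graph, a bra graph, and cut lines joining the two. If $\mathcal A$ and $\mathcal A'$ are the wave functions of the two graphs, it defines the complex measure

$$d\mu=\overline{\mathcal A'(k)}\,\mathcal A(k)\prod_adk_a$$

on the momenta of the cut lines. We put $P=\sum_ak_a$ and $\|\mu\|=\int\langle k\rangle^qd|\mu|$, where $q$ is arbitrary but fixed.

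We also need diagrams in which the sources are replaced by waves. A *symbol of class* $s\in\{0,1\}$ is a function on the cone with

$$|(\omega\partial_\omega)^j\partial_{\hat k}^\beta f|\le C_{j\beta M}\,\omega^{-s}\langle\omega\rangle^{-M}\quad\text{for all }j,\beta,M .$$

Every estimate below involves only finitely many of these constants. Fix a rotation invariant $\vartheta\in C^\infty(\mathbb R^4\setminus0)$, homogeneous of degree zero, with $\vartheta=1$ for $t\ge0$ and $\vartheta=0$ for $t\le-r/2$.

**Definition II.4** (Late Diagram). A *late diagram* has four-valent vertices, which carry $L$-late switching functions, and external *legs*, which carry symbols. A ket leg with symbol $f$ is of one of two kinds. Either it ends at a ket vertex and multiplies its test function by $\vartheta u_f$, or it is a cut line ending at a bra vertex and multiplies $\mathcal A$ by $f(k_a)$. Bra legs are defined in the same way. Symbols are of class $0$ unless stated otherwise.

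A *jet* is a connected late diagram with one bra leg $f'$ and one ket leg $f$. Its measure is written $\mu[f',f]$. The sum of all jets with vertex family $J$, with their Wick coefficients, is $Q_J[f',f]$, and $Q_\emptyset[f',f]=\bar f'f\,dk$.

## Chapter III. Power Counting in Position Space

### 1. The Amplitude on a Configuration of Cells

We write $|\phi|_c$ for the $C^N$ norm of $\phi(x_c+A_c\,\cdot\,)$ on $|y|\le\varepsilon_0$. A *$c$-packet of order $M$* is a function on the cone with

$$|(\omega\partial_\omega)^jf|\le\ell_c\langle k\eta_c\rangle^{-M},\qquad j\le M .$$

**Lemma III.1** (Absorption). *Let $f$ be a $c$-packet of order at least $N+4$, and let $u\ge-CU_c$ on $Q_{c'}$. Then*

$$\ell_{c'}|u_f|_{c'}\le C\kappa(c,c'),\qquad \ell_{c'}|u_{\omega f}|_{c'}\le C\kappa(c,c')\,\varpi(c,c').$$

*Proof.* Let $x\in Q_{c'}$, and put $a=\hat k\eta_c$, $a'=\hat k\eta_{c'}$ and $b=\hat kx$. The vector $\eta_x-x$ is a combination of $\frac12(1,\pm\mathbf n)$ with coefficients between $0$ and $1+2\max(0,-u)$. Since $a\ge U_c$, the hypothesis gives $a'\le C(a+|b|)$.

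Taking $j$ derivatives in the frame of $c'$ produces a factor $\omega^jO(a'^j)$. Integrate by parts repeatedly in $\omega$, using

$$e^{-i\omega b}=\langle\omega b\rangle^{-2}(1+i\omega b\,\omega\partial_\omega)e^{-i\omega b}.$$

This bounds the radial integral by $C\ell_c\,a'^j(a+|b|)^{-2-j}\le C\ell_c(a+a')^{-2}$. The first claim follows from $\int_{S^2}(\hat k\xi)^{-2}=4\pi/\xi^2$ for timelike $\xi$. An extra factor $\omega$ gives one more power of $(a+a')^{-1}\le\varpi$. ∎

Let $\Gamma$ be a graph with test functions $\phi_v$ and outgoing half-lines $a$, attached at vertices $v(a)$. Let $d_v$ be the valence of $v$, counting half-lines. For an assignment $c=(c_v)$ of cells put

$$\mathcal A_c(k)=\Big\langle t_\Gamma,\ \prod_v(\chi_{c_v}\phi_v)(x_v)\prod_ae^{ik_ax_{v(a)}}\Big\rangle .$$

We abbreviate $\ell_v=\ell_{c_v}$, and similarly for the other cell data.

**Proposition III.2** (Cell Bound). *For every $M$ there is an order $N$ of the norms $|\cdot|_c$ such that*

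$$|\mathcal A_c(k)|\lesssim\prod_v\ell_v^{4-d_v}|\phi_v|_{c_v}\ \prod_{e\in E(\Gamma)}\kappa_e\ \prod_a\ell_{v(a)}\langle k_a\eta_{v(a)}\rangle^{-M}.$$

*If $e$ is the only line joining a vertex set $X$ to its complement, then replacing $t_\Gamma$ by $\sum_{v\in X}\partial_{t_v}t_\Gamma$ multiplies the bound by $\varpi_e$.*

*Proof.* Order the vertices in blocks by Lemma I.3. By [T2] the amplitude can be computed block by block. Each block $B$ receives waves $u_1,\dots,u_i$ from earlier blocks. It emits a function $F(k_1,\dots,k_j)$ of the momenta of its half-lines and of its lines to later blocks.

Let $A$, $\ell$ and $\eta$ belong to one cell $c$ of $B$, and substitute $x_v=Ay_v$. The $y_v$ lie in a fixed ball. By [T3] and [T4], $t_{\Gamma|B}$ becomes $\ell^{-2|E(B)|}$ times a polynomial in $\log\ell$ whose coefficients are fixed translation invariant distributions. Together with the Jacobian, the power of $\ell$ is

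$$4|B|-2|E(B)|=\sum_{v\in B}(4-d_v)+i+j .$$

Thus $F(k)=\ell^j\tilde F(A^\dagger k_1,\dots,A^\dagger k_j)$, where $A^\dagger$ is the Minkowski adjoint and $\tilde F$ is the Fourier transform of a distribution of bounded order and support.

By translation invariance, multiplying $\tilde F$ by the total frequency amounts to differentiating the test functions. On the forward cone the total frequency dominates all momenta. Hence every Schwartz seminorm of $\tilde F$ on $([0,\infty)\times S^2)^j$ is

$$\lesssim\prod_{v\in B}\ell^{4-d_v}|\phi_v|_{c_v}\prod_{h\le i}\ell\,|u_h|$$

for suitable $N$, each wave being measured on the cell which receives it.

The Schwartz space is nuclear. So $\tilde F$ is an absolutely convergent sum of products of one-particle functions, the sum of the products of their seminorms being bounded by a seminorm of $\tilde F$. The frequency of $A^\dagger k$ is $k\eta$, and $\omega\partial_\omega$ commutes with $A^\dagger$. Therefore $F$ is a sum of products of $c$-packets of any prescribed order, and the sum of the moduli of the coefficients obeys the last bound.

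By Lemmas I.3(c) and III.1, a packet absorbed in a later block contributes $C\kappa_e$. For lines inside a block $\kappa_e\asymp1$. Choosing the required orders successively, starting from the last block, proves the first claim.

For the second claim, [T1] and [T3] show that the derivative acts only on the factor containing $e$. If $e$ joins two blocks, its packet is multiplied by $\omega$. If $e$ lies in one block, then $\partial_t=(A^{-1}e_0)\cdot\partial_y$, and $|A^{-1}e_0|\le C/U\asymp\varpi_e$. ∎

### 2. The Logarithmic Bound

**Lemma III.3** (External Waves). *Let $f$ be a symbol of class $s$, and let the cell $c$ meet $|x|\ge1$. Then, for large $M$,*

$$\ell\,|\vartheta u_f|_c+\int dk\,|f(k)|\,\ell\,\langle k\eta\rangle^{-M}\lesssim e^{-\rho}\,U^{s-1}.$$

*Proof.* The integral is at most $C\ell\int_{S^2}(\hat k\eta)^{s-2}\lesssim\ell U^{s-1}/V$, and $\ell/V=e^{-\rho}$.

For the first term, split $f$ into pieces with $\omega\asymp1/a$, $a\in2^{\mathbb Z}$. Each piece can be written as $e^{-a\omega}\int F_a(y)e^{iaky}d^4y$. The Schwartz seminorms of $F_a$ are $O(a^s)$ for $a\ge1$ and $O(a^\infty)$ for $a\le1$. The corresponding wave is

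$$-\frac1{4\pi^2}\int\frac{F_a(y)\,d^4y}{z^2},\qquad z=x-ay-iae_0 .$$

We have $|z^2|\ge c\langle y\rangle^{-2}(a+|u|)(a+|t+r|)$, and $t+r\asymp V$ on the support of $\vartheta$. In the frame of $c$, the first derivatives of $z^2$ are $O(UV+aV\langle y\rangle)$ and the second are $O(UV)$. For $a\ge1$ the piece and its frame derivatives are therefore $O\big(a^s(a+U)^{-1}(a+V)^{-1}\big)$. For $a<1$ they are $O(a/UV)$. The sum over $a$ is $\lesssim U^{s-1}/V$. ∎

A cut line between two vertices contributes $\int dk\,\ell\ell'\langle k\eta\rangle^{-M}\langle k\eta'\rangle^{-M}\le C\kappa$, and $C\kappa\varpi$ if it carries an extra factor $\omega$. The weight $\langle k\rangle^q$ is harmless because $\omega\le k\eta$. So the part $\mu_c$ of a cut diagram which belongs to an assignment of cells satisfies

$$\|\mu_c\|\lesssim\prod_{\text{lines }e}\kappa_e\prod_{\text{legs}}e^{-\rho_v}U_v^{s-1},\tag{III.1}$$

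where $v$ is the vertex at which the leg ends. From now on "line" includes cut lines between two vertices. We regard a leg as an edge to a *root* placed in the cell $o$.

**Theorem III.4** (Logarithmic Bound). *Every cut diagram of $W_J$, and every connected late diagram with at least one vertex and symbols of class $0$ or $1$, satisfies $\|\mu\|\lesssim1$.*

*Proof.* The sources occupy boundedly many cells near $o$, so we may identify them with the root. All valences are then even. Apply (III.1), (I.2) and Lemma I.5 to the component of the root.

In a component without root, split the switching functions into dyadic shells in $|x|$. Dilate so that the smallest shell has size of order one, and use its vertex as the root. This gives the bound for all dilation factors $\lambda$ in a dyadic interval. By [T4], after rescaling the momenta, the measure is a polynomial of bounded degree in $\log\lambda$. The bound therefore extends to $\lambda=1$ at the cost of a power of $R$. ∎

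## Chapter IV. Late Interactions

### 1. Conservation of Momentum

**Lemma IV.1.** *Let $\mu$ belong to a connected late diagram.*

*(a) If there are no legs, then $\|P^0\mu\|\lesssim L^{-1}$.*

*(b) If there are two legs, both ket legs or both bra legs, then $\|\mu\|\lesssim L^{-1/2}$.*

*(c) For a jet, $\|P^2\mu\|\lesssim L^{-1}$. Moreover, for Schwartz functions $m$ on $\mathbb R^3$,*

$$m(\mathbf P)\,\mu[f',f]\approx\mu[f',mf]\approx\mu[\bar mf',f].$$

*Proof.* Translate all ket vertices together. By [T3], multiplication by $P^\nu$ equals the sum, over the ket legs, of multiplication of the symbol by $k^\nu$, up to terms in which a switching function or $\vartheta$ is differentiated. These terms are $\lesssim L^{-1}$ by Theorem III.4. The same holds on the bra side. This proves (a). Applied twice, it gives the first part of (c), because $k^2=0$.

Next apply it to the $\tau$-derivative of $e^{i(1-\tau)\mathbf P\mathbf a}\mu[f',e^{i\tau\mathbf k\mathbf a}f]$. This gives the second part of (c) for $m=e^{i\mathbf k\mathbf a}$, with a constant polynomial in $\mathbf a$. Fourier inversion gives it in general.

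In case (b), comparing the two sides gives $\|\mu[\omega f_1,f_2]+\mu[f_1,\omega f_2]\|\lesssim L^{-1}$. Apply this to $e^{-a\omega}f_1,e^{-a\omega}f_2$ and integrate over $0\le a\le L^{1/2}$. The boundary term at $a=L^{1/2}$ is $\lesssim L^{-1/2}$, since $ae^{-a\omega}f_1$ is bounded in class $1$. ∎

The bound (III.1) forgets that energy is conserved along a chain of self-energy insertions. The next lemma restores this information.

**Lemma IV.2** (Transport of Energy). *In a connected late diagram, let $X$ be a vertex set whose boundary consists of one leg and one line $e$. Up to an error $\lesssim L^{-1}$, the measure equals one which obeys (III.1) with $s=1$ for that leg and an additional factor $\varpi_e$.*

*Proof.* Write the symbol of the leg as $\omega f_1$, with $f_1$ of class $1$. In the diagram with symbol $f_1$, integrate by parts with $\sum_{v\in X}\partial_{t_v}$ on both sides of the cut. The derivative of the leg reproduces $\mu$ up to a factor $\pm i$. The contributions of cut lines inside $X$ cancel. Derivatives of switching functions and of $\vartheta$ are $\lesssim L^{-1}$. What remains is the derivative on $e$. It gives $\varpi_e$, by Proposition III.2 if $e$ is uncut and through a factor $\omega$ if $e$ is cut. ∎

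In particular we gain $1/U_v$ at the end point $v\notin X$ of $e$. If a leg ends at $v$ itself, this factor is already present in (III.1).

### 2. Suppressed Diagrams and the Jet Axis

**Proposition IV.3.** *A connected late diagram with four or more legs satisfies $\|\mu\|\lesssim L^{-1}$.*

*Proof.* After adding the root, the boundary $\partial X$ of every nonempty proper vertex set has a positive, even number of edges. Fix a leg. Among the sets without the root whose boundary consists of this leg and one more edge $e$, choose a maximal one, $X$. The edge $e$ is a line, because the diagram is connected and has more than two legs. Let $v$ be its end point outside $X$. If no such set exists, let $X=\emptyset$ and let $v$ be the end point of the leg.

We claim that no two edges separate $v$ from the root. Otherwise there is a set $Y\ni v$ without the root and with $|\partial Y|=2$. Then $|\partial(X\cup Y)|=2$. This is clear if $X=\emptyset$. If $X\ne\emptyset$ and $X\cap Y=\emptyset$, it holds because $e$ lies in both boundaries. If $X\cap Y\ne\emptyset$, it follows from

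$$|\partial(X\cup Y)|+|\partial(X\cap Y)|\le|\partial X|+|\partial Y| .$$

The fixed leg belongs to $\partial(X\cup Y)$, which contradicts the choice of $X$.

By Menger's theorem there are four edge-disjoint paths from $v$ to the root. Lemmas IV.2, I.5 and I.4 now give

$$\|\mu\|\lesssim L^{-1}+\sum_{c_v}\frac{e^{-4\rho_v}}{U_v}=L^{-1}+\sum_{c_v}\frac{e^{-2\rho_v}}{V_v}\lesssim L^{-1}.\qquad∎$$

The next lemma says that all vertices of a jet lie on the light ray along its momentum.

**Lemma IV.4** (Jet Axis). *Let $h\in C^\infty(\mathbb R^4\setminus0)$ be homogeneous of degree zero. For a vertex $b$ of a jet, let $\mu^{h,b}$ be the measure with $g_b$ replaced by $hg_b$. Then*

$$\Big\|P^0\mu^{h,b}-\sum_a\omega_ah(k_a)\,\mu\Big\|\lesssim L^{-1/2}.$$

*Proof.* By homogeneity, $|h-h(1,\mathbf n_c)|_c\le Ce^{-\rho_c}$. Suppose the cut line $a$ ends at the vertex $v$. On an assignment of cells, $\omega_a\big(\mu^{h,v}-h(k_a)\mu\big)$ carries the extra factor

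$$\omega_a\big(e^{-\rho_v}+|\mathbf k_a/\omega_a-\mathbf n_v|\big)\le C\,k_a\eta_v/\ell_v ,$$

by (I.1). Since $\ell_v\ge cL^{1/2}$, this measure has norm $\lesssim L^{-1/2}$. It remains to show that

$$\|\mu^{h,b}-\mu^{h,v}\|\lesssim L^{-1/2}\tag{IV.1}$$

for any two vertices. On an assignment of cells this difference carries the extra factor $\theta(b,v)$.

By parity, every bridge of the jet separates its two legs. So its 2-edge-connected components form a chain from the ket leg to the bra leg, and it suffices to treat two cases.

First let $b$ and $v$ be the ends of a bridge $e$. Lemma IV.2, applied to the part of the chain before $e$, produces the factor $\varpi_e\theta(b,v)$. By (I.2) this is at most $CL^{-1/2}$.

Second, let $v$ be the vertex at which the chain enters a component, and let $b\neq v$ lie in that component. Consider a set containing $v$ but neither $b$ nor the root. Its boundary contains two edges of the component and one edge of the path back to the root, hence by parity at least four edges. Every other cut has at least two. By the max-flow min-cut theorem there are four edge-disjoint paths from $v$, two ending at $b$ and two at the root. We also gain $1/U_v$ by Lemma IV.2. Lemmas I.5 and I.4 bound the difference by

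$$L^{-1}+\sum_{c_v}\frac{e^{-2\rho_v}}{U_v}\sum_{c_b}e^{-2d(v,b)}\theta(v,b)\lesssim L^{-1}+\sum_{c_v}\frac{e^{-2\rho_v}}{\ell_v}\lesssim L^{-1/2}.\qquad∎$$

### 3. Reduction to Jets

Let the source and a family $I$ of switching functions be supported in $|x|\le\Lambda$, where $\Lambda\geq2$. We call these vertices *early*. The functional $W_I$ is a finite sum of measures $\bar\psi'\psi\prod dk_a$ with symmetric wave functions $\psi,\psi'$. As in the proof of Proposition III.2, these are Schwartz functions on $([0,\infty)\times S^2)^m$, with seminorms polynomial in $\Lambda$.

We *dress $W_I$ with jets* by the rule

$$\prod_a\bar f_a'f_a\,dk_a\ \longmapsto\sum_{J=J_1\sqcup\dots\sqcup J_m}\ \bigotimes_aQ_{J_a}[f_a',f_a],$$

extended from products to $\psi,\psi'$ by nuclearity.

**Proposition IV.5.** *Let $J$ be $L$-late with $L\ge10\Lambda$. Then $W_{I\cup J}(w)$ differs from the dressed $W_I(w)$ by $\lesssim\Lambda^ML^{-\delta}\|w\|_\alpha$, for some $M$ and $\delta>0$.*

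*Proof.* For each uncut line between an early and a late vertex, insert $1=\vartheta+(1-\vartheta)$ at the late end.

Consider a term containing a factor $1-\vartheta$. Its vertex lies in a cell with $e^\rho\asymp1$ and $\ell\ge cL$, so the line has $\kappa\le C\Lambda/L$ by (I.2). Moving all early vertices to the root costs a power of $\Lambda$ in (III.1). The proof of Theorem III.4 then bounds the term by $\lesssim\Lambda^M/L$.

In the remaining term, no late end of such a line lies in the causal past of an early vertex. Near a given configuration, apply [T2] to three groups in this order: the late vertices in the past of an early one, the early vertices, and the other late vertices. The first two groups are not joined by any line. Hence

$$t_\Gamma=t_{\rm late}\,t_{\rm early}\prod\Delta_+(x_{\rm late}-x_{\rm early}).$$

The early graphs thus enter only through $\psi$ and $\psi'$. After expanding these into products, we are left with late diagrams, whose measures factorize over connected components.

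Each component has an even number of legs. By Theorem III.4, Lemma IV.1(b) and Proposition IV.3, we may keep only jets and components without legs. By Lemma IV.1(a) and Hölder continuity, the momenta of the latter may be set to zero in $w$, at a cost $\lesssim\Lambda^ML^{-\alpha}\|w\|_\alpha$. They then drop out of $w$ and sum to $\|S(g)\Omega\|^2=1$. What remains is the dressed $W_I$. ∎

## Chapter V. The Factorization Theorem

### 1. Fragmentation Kernels

**Definition V.1** (Kernel). Let $\Sigma_m=\{z\in[0,1]^m:\sum z_i=1\}$. A *profile* is a sequence $\phi=(\phi_m)$ of symmetric Hölder functions on the $\Sigma_m$ with $\phi_{m+1}(z,0)=\phi_m(z)$. A *kernel* is a finite sum

$$K(k;\phi)=\sum_j(\log\omega)^jK_j(\hat k;\phi),$$

where, for every $\alpha>0$, each $K_j$ is a bounded linear map from $C^\alpha$ profiles to $C^{1/2}(S^2)$. The largest of these operator norms is $\|K\|_\alpha$. The kernel is *null* if $K(k;1)=0$. It acts on one argument of an observable by

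$$(Kw)(k,\dots)=K\big(k;\ z\mapsto w(z_1k,\dots,z_mk,\dots)\big).$$

**Lemma V.2.** *If $K$ is null, then $Kw$ vanishes at $k=0$ and $\|Kw\|_{\alpha/4}\le C\|K\|_{\alpha/2}\|w\|_\alpha$. A kernel composed with null kernels acting on its fragments is again a kernel, bounded by a product of their norms. The same holds with $C^1(S^2)$ in place of $C^{1/2}(S^2)$.*

*Proof.* As an element of $C^{\alpha/2}$, the profile $z\mapsto w(zk,\dots)$ depends $\alpha/2$-Hölder continuously on all momenta. At $k=0$ it is constant. Its image under $K_j$ is therefore $O(\omega^{\alpha/2})$ and $\alpha/2$-Hölder. The logarithms are absorbed by lowering the exponent. For a composite, apply the same argument to $k=z_ik_0$, using $\log\omega=\log z_i+\log\omega_0$. ∎

For a family $J=(g_j)$ we write $J^\lambda=(g_j(\cdot/\lambda))$.

**Proposition V.3** (Fragmentation Kernel). *There are kernels $D_J$, multilinear in test functions which vanish near the origin, with $D_\emptyset$ the identity and with the following properties.*

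*(a) If $J$ is $L$-late, then $\|D_J\|_\alpha\lesssim1$, even as a map into $C^1(S^2)$, and*

$$\Big|\int w\,dQ_J[f',f]-\int dk\,\bar f'f\,D_Jw\Big|\lesssim L^{-\delta}\|w\|_\alpha .$$

*(b) $D_{J^\lambda}(\lambda k;\phi)=D_J(k;\phi)$.*

*(c) $D_J$ is null for $J\ne\emptyset$.*

*Proof.* In Steps 1–4 we treat a single jet with at least one vertex; $D_J$ is the sum over jets. Put $z_a=\omega_a/P^0$. By the Cauchy–Schwarz inequality,

$$\sum_a|\mathbf k_a-z_a\mathbf P|\le\sqrt{P^2},\qquad P^0-|\mathbf P|\le\sqrt{P^2}.\tag{V.1}$$

By Lemma IV.1(c), positive powers of these quantities have negligible integrals against $|\mu|$.

*Step 1: Diagonalization.* Let $F\in C_0^\infty(\{\epsilon<\omega<1/\epsilon\})$ and $\phi\in C^1(\Sigma_m)$. Let $\chi\in C_0^\infty(\mathbb R^3\setminus0)$ be a real radial cutoff equal to $1$ for $\epsilon/2\le\omega\le2/\epsilon$. Define

$$y_J(F,\phi)=\int F(\mathbf P)\phi(z)\,d\mu[\chi,\chi].$$

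In the first three steps, constants are polynomial in $1/\epsilon$ and linear in $\|\phi\|_{C^1}$ and in one fixed $C^M$ norm of $F$. By Lemma IV.1(c),

$$\int F(\mathbf P)\phi(z)\,d\mu[f',f]\approx y_J(F\bar f'f,\phi).\tag{V.2}$$

*Step 2: Dilations and boosts.* Define two commuting operators by

$$\mathcal Ty_J=\frac{d}{d\log\lambda}\,y_{J^\lambda}\Big|_{\lambda=1},\qquad \mathcal Sy_J(F,\phi)=y_J\big((2+\omega\partial_\omega)F,\phi\big).$$

Replace $J$, $\chi(k)$ and $F(\mathbf P)$ by $J^\lambda$, $\lambda\chi(\lambda k)$ and $F(\lambda\mathbf P)$. By [T4] the integral defining $y$ becomes a polynomial in $\log\lambda$, of degree less than some $N$. Differentiating $N$ times and using (V.2) gives $(\mathcal T+\mathcal S)^Ny\approx0$.

The boost generator $B_i$ is $t\partial_i+x_i\partial_t$ in position space and $\omega\partial_{k_i}$ on the cone. By [T3], the sum of the terms in which $B_i$ acts on the switching functions, on $\vartheta$, on $\chi$ and on the integrand is zero. Put $\mathbf n=\mathbf P/|\mathbf P|$, apply this to the integrand $n_iF(\mathbf P)\phi(z)$, and sum over $i$.

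* The terms with $B_i\chi$ are negligible by (V.2), since $F\,B_i\chi=0$.
* The terms with $B_i\vartheta$ are negligible by (III.1), since $U\asymp V\ge cL$ there.
* The terms with $B_i\phi(z)$ are negligible by (V.1), since $B_iz_a=(k_a^i-z_aP^i)/P^0$.
* The terms with $B_i(n_iF)$ give $\mathcal Sy$ up to a negligible error, again by (V.1).

For a switching function, put $\boldsymbol\xi=\mathbf x-t\mathbf n$. Then

$$\sum_in_iB_ig-x^\nu\partial_\nu g=(\mathbf n\cdot\boldsymbol\xi)\,\partial_tg-\boldsymbol\xi\cdot\nabla g .$$

Apply Lemma IV.4 with $h=x^\nu/|x|$ and the switching functions $|x|\partial g$. It allows us to replace $\boldsymbol\xi/|x|$ by $(\mathbf P-P^0\mathbf n)/(\sqrt2P^0)$, which is negligible by (V.1). So these terms give $-\mathcal Ty$. Altogether

$$(\mathcal T-\mathcal S)y\approx0,\qquad\text{and hence}\qquad\mathcal T^Ny\approx0 .$$

*Step 3: The limit.* The family $J^\lambda$ is $\lambda L$-late. So for $\tau\ge0$ the $N$th derivative of $\tau\mapsto y_{J^{e^\tau}}(F,\phi)$ is $O\big((R+\tau)^{N'}(e^\tau L)^{-\delta}\big)$. Integrating from infinity, the function differs from a unique polynomial by a term of the same size. Define $D_J(F,\phi)$ as the value of this polynomial at $\tau=0$. It does not depend on $\chi$, and $D_J\approx y_J$. The $N$th derivative is also bounded by a power of $R+\tau$ times $\sup|\phi|$, by Theorem III.4. Mollifying $\phi$ therefore extends everything to $\phi\in C^\alpha$, with a smaller $\delta$.

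By construction $D_{J^\lambda}$ is a polynomial in $\log\lambda$, which defines it for $\lambda<1$ as well, and $(\mathcal T-\mathcal S)D=0$ exactly. Regard $D_J$ as a distribution in $k$ with respect to $dk$. Then this equation is (b), and $\mathcal S^ND=0$ says that $D_J$ is a polynomial in $\log\omega$.

By rotation invariance, each angular derivative of $D_J$ is a sum of terms $D_{J'}$ with differentiated switching functions. All these are distributions of one fixed order, with bounds $\lesssim\|\phi\|_{C^\alpha}$. Hence $D_J$ is smooth in $\hat k$, with the bounds stated in (a).

*Step 4: Hölder observables.* By (V.1) we may replace $w(k)$ by $w(z_1\mathbf P,\dots,z_m\mathbf P)$. Cut off $f$ smoothly to $4\epsilon<\omega<1/4\epsilon$. The remainder is $\epsilon$ times a bounded symbol of class $1$, so both integrals in (a) change by $\lesssim\epsilon\|w\|_\alpha$. By Lemma IV.1(c) we may then insert a corresponding cutoff in $\mathbf P$.

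Mollify in $(\mathbf P,z)$ at scale $\epsilon^2$. The error is a positive power of $\epsilon$ in the weighted $C^{\alpha/2}$ norm. Expand the result in a Fourier series of products $F(\mathbf P)\phi(z)$, and apply (V.2) and Step 3. The total error is

$$\lesssim\big(\epsilon^{\alpha/2}+\epsilon^{-M'}L^{-\delta}\big)\|w\|_\alpha .$$

Choosing $\epsilon$ to be a small negative power of $L$ proves (a).

*Step 5: Normalization.* Take $O=\varphi(f)$. By Proposition IV.5 and (a),

$$W_{J^\lambda}(1)-\int dk\,|\hat f|^2D_{J^\lambda}(k;1)\to0\qquad(\lambda\to\infty).$$

The integral is a polynomial in $\log\lambda$, and $f$ is arbitrary. So it suffices to show $W_{J^\lambda}(1)\to0$ for $J\neq\emptyset$.

Split $g=\sum\epsilon_jg_j$ as $g^++g^-$, where $g^-$ is supported in $t<0$ and $g^+$ vanishes near the closed past cone of the origin. Denote dilates by a subscript. For large $\lambda$, causality gives

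$$\Psi(g_\lambda)=S(g_\lambda)\,S(g^-_\lambda)^{-1}\varphi(f)\Phi_\lambda,\qquad\Phi_\lambda=S(g_\lambda^-)\Omega .$$

By [T5], $\mu_{g_\lambda}(1)=\|\varphi(f)\Phi_\lambda\|^2$ and $\|\Phi_\lambda\|=1$. By [T4], the wave functions of $\Phi_\lambda$ are sums of terms $(\log\lambda)^j\lambda^m\psi(\lambda k)$ with $\psi$ rapidly decreasing. The annihilation parts of $\varphi(f)$ and $\varphi(f)^*$ therefore send $\Phi_\lambda$ to zero as $\lambda\to\infty$. Normal ordering shows that $\mu_{g_\lambda}(1)$ tends to its free value. ∎

### 2. Separation of Scales

We let the kernels act independently on all particles:

$$\mathbf D_Jw=\sum_{J=J_1\sqcup\dots\sqcup J_m}(D_{J_1}\otimes\dots\otimes D_{J_m})\,w\quad\text{on }m\text{ particles},\qquad\mathbf D[g]=\sum_n\frac1{n!}\mathbf D_{(g,\dots,g)} .$$

By Lemma V.2 these operators map observables to observables, with a loss in the Hölder exponent.

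**Proposition V.4.** *Let the source and $I$ be supported in $|x|\le\Lambda$. Let $J$ be $L$-late with $L\ge\Lambda^M$, where $M$ is sufficiently large. Then*

$$|W_{I\cup J}(w)-W_I(\mathbf D_Jw)|\lesssim L^{-\delta}\|w\|_\alpha .$$

*Proof.* Start from Proposition IV.5 and replace the jets by kernels one at a time, using Proposition V.3(a). At each step the remaining jets are measures of norm $\lesssim1$, and the integrand stays Hölder continuous by Lemma V.2. The powers of $\Lambda$ are absorbed by the choice of $M$. ∎

**Lemma V.5** (Composition). *If in addition $I$ is $1$-late, then, for large $M$, the kernel $D_{I\cup J}-D_I\mathbf D_J$ has negligible norm $\|\cdot\|_\alpha$. Consequently, for some $\alpha'>0$,*

$$\|(\mathbf D_{I\cup J}-\mathbf D_I\mathbf D_J)w\|_{\alpha'}\lesssim L^{-\delta}\|w\|_\alpha .$$

*Proof.* Call the kernel $E$. It is null, and by Lemma V.2 it is $\lesssim1$ as a map into $C^1(S^2)$. Take $O=\varphi(f)$ with $\hat f\ne0$ for $\frac12\le\omega\le4$, and let $\lambda=L^\epsilon$ with $\epsilon$ small. For large $M$, three applications of Proposition V.4 give

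$$W_\emptyset\,\mathbf D_{I^\lambda\cup J^\lambda}\approx W_{I^\lambda\cup J^\lambda}\approx W_{I^\lambda}\mathbf D_{J^\lambda}\approx W_\emptyset\,\mathbf D_{I^\lambda}\mathbf D_{J^\lambda}.$$

Evaluate this on $w=F(\mathbf P)\phi(z)$. By Proposition V.3(b), the integral $\int dk\,|\hat f|^2F(k)\,E(k/\lambda;\phi)$ is negligible.

Choose for $F$ an approximate delta function whose width is a small negative power of $L$. The $C^1$ bound shows that $E(k/\lambda;\phi)$ is negligible uniformly for $1\le\omega\le2$. Since it is a polynomial in $\log(\omega/\lambda)$, all its coefficients are uniformly negligible, and by interpolation they are negligible in $C^{1/2}(S^2)$. Finally, $\mathbf D_{I\cup J}-\mathbf D_I\mathbf D_J$ telescopes into tensor products which each contain one such kernel. ∎

### 3. The Hard Cross Section

Fix a real $g_*\in\mathscr D(\mathbb R^4)$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. This choice is the factorization scheme. Let $g\in\mathscr D(\mathbb R^4)$ be real and equal to $1$ near the origin. For large $L$ put

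$$g_L=g(\cdot/L),\qquad\mathbf D_L=\mathbf D[g_L-g_*].$$

**Theorem V.6** (Collinear Factorization). *For every source there is a formal power series $\sigma$ of linear functionals on observables, bounded in every norm $\|\cdot\|_\alpha$ and independent of $g$ and $L$, with the following property. For each order of perturbation theory and each $\alpha\in(0,1]$ there are $C$ and $\delta>0$ such that, in that order,*

$$\big|\mu_{g_L}(w)-\sigma(\mathbf D_Lw)\big|\le C\,L^{-\delta}\,\|w\|_\alpha .$$

*The operator $\mathbf D_L$ does not depend on the source.*

*Proof.* Let $\gamma_0=g_*$ and $\gamma_j=g_*(2^{-j}\cdot)-g_*(2^{1-j}\cdot)$ for $j\ge1$. For a family $K$ of functions $\gamma_jg_L$, put $\mathbf D_K=0$ if the index $0$ occurs. Define $\sigma_K$ recursively by

$$W_K=\sum_{K'\subset K}\sigma_{K'}\,\mathbf D_{K\setminus K'}.\tag{V.3}$$

Let $j_1\le\dots\le j_n$ be the indices in $K$, and put $j_0=0$. We take $R\asymp2+j_n$. Then $|\sigma_K(w)|\lesssim\|w\|_\alpha$ by Theorem III.4, Lemma V.2 and Proposition V.3. We claim that

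$$|\sigma_K(w)|\le C\,2^{-\delta j_n}\|w\|_\alpha .\tag{V.4}$$

Let the source be supported in $|x|\le2^b$ with $b\ge1$, and fix a large $M$. If $j_n$ is large enough, there is an $i\ge0$ with $j_{i+1}\ge M(j_i+b+1)$. For the largest such $i$ we have $j_{i+1}\ge c\,j_n$.

Split $K=I\cup J$ at this gap. Proposition V.4 and Lemma V.5 apply to all $I'\subset I$ and $J'\subset J$, with $\Lambda=2^{j_i+b}$ and with $2^{j_{i+1}-1}$ in place of $L$. (If $I'$ contains the index $0$, the conclusion of Lemma V.5 is trivial.) Hence

$$\sum_{K'\subset I'}\sigma_{K'}\mathbf D_{(I'\setminus K')\cup J'}\approx\sum_{K'\subset I'}\sigma_{K'}\mathbf D_{I'\setminus K'}\mathbf D_{J'}=W_{I'}\mathbf D_{J'}\approx W_{I'\cup J'} .$$

Compare this with (V.3) for $I'\cup J'$. The terms with $K'\cap J'\neq\emptyset$ have a negligible sum. By induction on $|I'\cup J'|$, each $\sigma_{I'\cup J'}$ with $J'\ne\emptyset$ is negligible. This proves (V.4).

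Let $\sigma_L$ be the sum of $\sigma_K/n!$ over all tuples of indices. Equation (V.3) says that $\mu_{g_L}=\sigma_L\mathbf D_L$. Define $\sigma$ by the same sum with $\gamma_j$ in place of $\gamma_jg_L$. It converges in each order by (V.4), and it does not involve $g$. Since $\gamma_jg_L=\gamma_j$ for $2^j\le cL$, the bound (V.4) also gives $\sigma_L-\sigma=O(L^{-\delta})$. Finally, $\|\mathbf D_Lw\|_{\alpha'}\le C(\log L)^N\|w\|_\alpha$. ∎

**Corollary V.7** (Sterman–Weinberg Principle). *If $w$ is collinear safe, then $\mu_{g_L}(w)=\sigma(w)+O(L^{-\delta})$ in every order. In particular the adiabatic limit exists and does not depend on $g$.*

*Proof.* The profiles of $w$ are constant, so null kernels annihilate $w$. Thus $\mathbf D_Lw=w$. ∎

**Corollary V.8** (Evolution Equation). *For every observable, $\mu_{g_L}(w)=\bar\mu_L(w)+O(L^{-\delta})$ in each order, where $\bar\mu_L(w)$ is a polynomial in $\log L$. There is a formal series $K$ of null kernels, independent of the source, such that*

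$$L\frac{d}{dL}\,\bar\mu_L(w)=\bar\mu_L(\mathbf K_Lw).$$

*Here $\mathbf K_L$ is the sum, over all particles $a$, of the kernel $K(k_a/L;\,\cdot\,)$ acting on $k_a$.*

*Proof.* For $s\ll L$ put $\mathbf D=\mathbf D[g_L-g_*(\cdot/s)]$ and $\mathbf K_{L,s}=\mathbf D^{-1}L\partial_L\mathbf D$. Both $\mathbf D$ and its formal inverse act on each particle separately. So $\mathbf K_{L,s}$ is a sum over particles of one null kernel $K_{L,s}$. By Proposition V.3(b), $K_{\lambda L,\lambda s}(\lambda k)=K_{L,s}(k)$.

For $1\le s\le2$, expand $K_{L,s}-K_{L,1}$ in dyadic pieces. Every term contains a function supported in $|x|\asymp1$ and the function $L\partial_Lg_L$, which is supported in $|x|\asymp L$. Split the term at a gap as in the preceding proof, and let $g_I$ and $g_J$ be generic linear combinations of the early and the late functions. Lemma V.5 gives $\mathbf D[g_I+g_J]\approx\mathbf D[g_I]\mathbf D[g_J]$. The factor $\mathbf D[g_I]$ cancels in the logarithmic derivative, so the term is negligible. Thus $\|K_{L,s}-K_{L,1}\|_\alpha=O(L^{-\delta})$.

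Rescaling changes the norm of a kernel only by powers of logarithms. Summing over dyadic $s$, we find that $K=\lim_{s\to0}K_{1,s}$ exists and that $K_{L,1}(k)=K(k/L)+O(L^{-\delta})$. Therefore

$$L\partial_L\mathbf D_L=\mathbf D_L\mathbf K_L+O(L^{-\delta}).$$

The operator $\mathbf K_L$ is a polynomial in $\log L$ in each order and vanishes in order zero. Integrating order by order, $\mathbf D_L$ is a polynomial in $\log L$ up to $O(L^{-\delta})$, and this polynomial solves the equation exactly. Now apply Theorem V.6. ∎

## Conclusion

For final states of massless $\varphi^4$ theory, the collinear divergences have been determined in all orders. They are logarithmic, they factorize into universal kernels, and they cancel in collinear safe observables. The ultraviolet renormalization entered only through [T1]–[T5]. In particular no analysis of pinch surfaces was needed: in its own frame each cluster of nearby vertices is a fixed local operator, and causality composes these operators.

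Two extensions remain open here. In a covariant gauge, longitudinal gauge fields do not obey the decay $e^{-d}$ on which Lemma I.5 rests, so Ward identities would have to be combined with the cell decomposition. For incoming particles one needs boosted cells along the past light cone as well, and an integration over the impact parameter.
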